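# Exact entanglement scaling and critical windows in Floquet non-Hermitian topological systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logarithmic entanglement is a standard signature of criticality in driven and non-Hermitian chains. For the biorthogonal entropy of more than one band, however, the scaling law has rested on numerical fits. In this work, we prove that $L$ cells in a ring of $N$ cells have entropy $\frac c3\ln[\frac N\pi\sin\frac{\pi L}N]+a+o(1)$. The law holds for any number of bands, provided that filled and empty states meet only at isolated momenta and without exceptional points, and $c$ is half the number of Fermi points. We then determine $c$ for the driven Su–Schrieffer–Heeger model in an explicit parameter range. Non-Hermiticity widens each zero-mode and $\pi$-mode transition into a window with $c=1$ throughout. For weak non-Hermiticity, each window contains exactly one point where no small imaginary flux removes the logarithm. We obtain this point in closed form, including next-nearest-neighbor hopping. For the $\pi$ mode it differs from the boundary reported earlier.

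## I. Introduction

The entanglement entropy of a critical chain grows logarithmically, with a slope set by the central charge of a conformal field theory [1]. For Hermitian free fermions on an infinite line, this law follows from Toeplitz and Wiener–Hopf asymptotics [2,3]. It has also been studied under periodic driving [4].

Less is established for non-Hermitian systems. Guo *et al.* showed that each Fermi point of a one-band chain contributes $1/2$ to $c$. They checked several bands numerically and noted that a general proof is missing [5]. Logarithmic entanglement was later studied in static point-gapped phases [6] and observed in circuits [7]. It was also fitted along the non-Bloch critical lines of quenched chains [8]. For right eigenstates, Xiao and Ryu derived a continuously varying slope from a low-energy expansion [9]. On the rigorous side, block Toeplitz determinants with jumps are understood at a fixed spectral parameter [10]. This does not give the biorthogonal entropy, because the correlation matrix is not normal and its eigenvalues accumulate where the entropy function is singular. For the harmonically driven Su–Schrieffer–Heeger (SSH) model, Cheng *et al.* fitted $c=1$ at the zero-mode and $\pi$-mode transitions, with and without non-Hermiticity and next-nearest-neighbor hopping [11].

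In this work, we prove the scaling law on a finite ring for any number of bands, including convergence of the constant term. This establishes the rule of Ref. [5] in one dimension away from exceptional points. It also makes the von Neumann slope of Ref. [9] rigorous. For the model of Ref. [11], we show that $c=1$ holds on whole windows of the hopping, so this value alone does not locate a non-Hermitian transition. We then use an imaginary flux to single out the transition, and we find its exact position.

## II. Model Hamiltonian

Our general results concern any time-periodic lattice Hamiltonian with finite-range hopping. We apply them to the model of Refs. [11,12],

$$H(k,t)=[d_x+\lambda\cos\omega t]\,\sigma_x+d_y\sigma_y, \tag{1}$$

where $d_x=t_1+(t_2+t_3)\cos k$ and $d_y=(t_2-t_3)\sin k+i\gamma$. The Floquet operator $U(k)$ over one period $T=2\pi/\omega$ has eigenvalues $e^{-i\varepsilon T}$. We fill the states with $-\omega/2<\mathrm{Re}\,\varepsilon<0$, that is, the eigenvalues in the upper half plane. A *crossing* is a momentum at which $U(k)$ has a real eigenvalue.

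Following Ref. [13], we use the propagator $F$ over half a period, $\tau=T/2$:

$$F=f_0-i(f_1\sigma_x+f_2\sigma_y+f_3\sigma_z),\qquad \sum_{j=0}^3f_j^2=1 .$$

The $f_j$ are entire in $(d_x,d_y)$ and real for real arguments. Conjugation by $\sigma_x$ shows that $f_0,f_1$ are even in $d_y$ and $f_2,f_3$ are odd. Chiral symmetry gives $U=\sigma_zF^{-1}\sigma_zF$, whose trace yields

$$\sin^2\varepsilon\tau=f_1^2+f_2^2,\qquad \cos^2\varepsilon\tau=f_0^2+f_3^2. \tag{2}$$

A crossing therefore occurs exactly when $u^2+v^2\in(-\infty,0]$ for one of two pairs. These are $(u,v)=(f_1,f_2)$ at $\mathrm{Re}\,\varepsilon=0$ and $(u,v)=(f_0,f_3)$ at $\mathrm{Re}\,\varepsilon=\omega/2$.

We determine the phase diagram in the range

$$0<\lambda\le\frac\omega4,\quad 0\le\gamma\le\frac\lambda8,\quad t_3\ge0,\quad 0<t_2-t_3\le\frac\omega\pi,\quad |t_1|+t_2+t_3\le\frac{4\omega}5 . \tag{3}$$

It contains all the transitions analyzed by finite-size scaling in Ref. [11], where $t_2=1$, $\lambda=0.8$, $\omega=3.2$, $\gamma\le0.1$ and $t_3\le0.15$.

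## III. Entanglement entropy and spectrum

Consider a ring of $N$ cells with momenta $k\in(2\pi\mathbb Z+\Phi)/N$, where $\Phi$ is any real twist. Let $P(k)$ project onto the filled states along the empty ones. Up to transposition, the biorthogonal correlation matrix is [14]

$$C_{xy}=C(x-y),\qquad C(d)=\frac1N\sum_ke^{ikd}P(k).$$

If an allowed momentum falls on a jump of $P$, either one-sided limit may be used. Let $A=\{1,\dots,L\}$, let $B$ be its complement, and let $\xi_l$ be the eigenvalues of the block $C_A$. The entropy is [11,15]

$$S_A=\sum_lh(\xi_l),\qquad h(\xi)=-\xi\ln|\xi|-(1-\xi)\ln|1-\xi| .$$

Since $h(\xi)=h(1-\xi)$, we may write $h(\xi)=g(\xi(1-\xi))$. Let $S[X]$ denote the sum of $g$ over the eigenvalues of $X$. Then $C^2=C$ gives $S_A=S[X]$ with $X=C_{AB}C_{BA}$.

**Theorem 1.** Let $P=P^2$ be piecewise $C^2$ up to the break points $k_1,\dots,k_R$, with jumps $\Delta_j=P(k_j+0)-P(k_j-0)$. Suppose that each $\Delta_j^2$ is diagonalizable with eigenvalues in $[0,1]$. As $L\to\infty$ and $N-L\to\infty$,

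$$S_A=\frac c3\ln\Big[\frac N\pi\sin\frac{\pi L}N\Big]+a+o(1), \tag{4}$$

$$c=\sum_j\sum_{s\in\mathrm{spec}\,\Delta_j^2}\bar c(s),\qquad \bar c(s)=\frac3\pi\int_{-\infty}^\infty g\Big(\frac{s}{4\cosh^2\pi\nu}\Big)d\nu . \tag{5}$$

Eigenvalues are counted with multiplicity. The constant $a\in\mathbb C$ depends only on $P$, and not on $L/N$ or $\Phi$.

The proof is given in Sec. V. We have $\bar c(0)=0$, and the substitution $\xi=1/(1+e^{2\pi\nu})$ gives $\bar c(1)=1/2$. For Floquet states these are the only values that occur.

**Theorem 2.** Let $U(k)$ be an analytic Floquet operator with any number of bands. Suppose that there are finitely many crossings and that $P(k)$ is bounded. Then Eq. (4) holds with $c=N_F/2$. Here $N_F$ counts, over all crossings, the analytically continued bands whose occupation changes.

*Proof.* Away from crossings, $P$ is analytic. At a crossing $k_j$ we use the argument behind Butler's theorem [16]. On either side of $k_j$, $P$ is a sum of eigenprojections, and hence a Laurent series in a fractional power of $k-k_j$. Boundedness excludes negative powers.

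Let $\tilde P$ be the continuation of this series once around $k_j$. It commutes with $P$ and has the same limit at $k_j$. Thus $(P-\tilde P)^2$ is a projector that tends to zero, so it vanishes. Since $(P-\tilde P)^3=P-\tilde P$, we get $P=\tilde P$.

The two sides therefore extend to commuting analytic projectors $P_\pm$. The square of their difference projects onto the bands that are filled on exactly one side, and Theorem 1 applies. ∎

Static chains are included by taking $T$ small. Theorem 1 also covers the normalized right eigenstate. Its projector $P(1+P-P^\dagger)^{-1}$ is orthogonal, so its jumps are Hermitian with norm at most one. For two bands that exchange occupation, $s=1-|\langle R_+|R_-\rangle|^2$ occurs twice, where $R_\pm$ are the normalized right eigenvectors at the crossing. Equation (5) then gives the slope found in Ref. [9], which is the function known from defects [17].

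## IV. Phase diagram from entanglement entropy

We begin with $\gamma=0$. At $k=0,\pi$ the Hamiltonian is proportional to $\sigma_x$ at all times, so $U=e^{-id_xT\sigma_x}$. The gap thus closes on the lines

$$t_1\pm(t_2+t_3)=m\omega/2,\qquad m\in\mathbb Z, \tag{6}$$

at every driving strength.

**Theorem 3.** For $\gamma=0$ in the range (3), $c$ equals the number of signs for which Eq. (6) holds. Hence $c=0$ off the lines, $c=1$ on a single line, and $c=2$ where two lines meet.

*Proof.* We first estimate $F$ at real $(d_x,d_y)=(\mu,\eta)$. Put

$$E=\sqrt{\mu^2+\eta^2},\qquad \Upsilon=\tau|\eta|\le1,\qquad z=2\lambda/\omega\le\tfrac12 .$$

The frame rotating with $\exp[-i(\lambda/\omega)\sin(\omega t)\sigma_x]$ coincides with the original one at $t=0$ and $t=\tau$. In this frame the Hamiltonian is $\mu\sigma_x+\eta\sigma_y+H_1$, where

$$H_1=\eta[(\cos\theta-1)\sigma_y-\sin\theta\,\sigma_z],\qquad\theta=z\sin\omega t .$$

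Expand $F$ to first order in $H_1$. All propagators are unitary and $\|H_1\|\le|\eta|\theta$. The remainder therefore has norm at most $\frac12(2z\Upsilon/\pi)^2\le z\Upsilon/\pi^2$.

In the first-order term, pair $t$ with $\tau-t$. The $\sigma_y$ part then does not contribute to $f_3$, and its norm is at most $z^2\Upsilon/4$. The $\sigma_z$ part contributes only to $f_3$, by $-\eta\tau I$, with

$$I=\int_0^1\sin\!\Big(z\cos\frac{\pi r}2\Big)\cos(E\tau r)\,dr\ \ge\ z\,[0.6189-0.0603(E\tau)^2].$$

This bound uses $\theta-\theta^3/6\le\sin\theta\le\theta$, $\cos x\ge1-x^2/2$ and $\int_0^1r^2\cos\frac{\pi r}2\,dr=\frac2\pi-\frac{16}{\pi^3}$. The Euclidean norm of the Pauli coefficients of a matrix is at most its operator norm. Hence

$$\Big|(f_0,f_1,f_2)-\Big(\cos E\tau,\ \tfrac\mu E\sin E\tau,\ \tfrac\eta E\sin E\tau\Big)\Big|\le0.114\,\Upsilon, \tag{7}$$

$$|f_3|\ge z\Upsilon\,[0.517-0.061(E\tau)^2]. \tag{8}$$

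In the range (3) we have $E\tau\le4\pi/5$, so $\sin(E\tau)/(E\tau)>0.233$. Moreover, $|f_0|\le0.105$ forces $|\cos E\tau|\le0.219$, and so $E\tau\le1.8$. For $\eta\ne0$ we conclude that

$$|f_2|>0.119\,\Upsilon,\qquad\text{and}\qquad |f_0|>0.105\ \text{ or }\ |f_3|>0.31\,z\Upsilon . \tag{9}$$

This excludes every crossing with $k\neq0,\pi$.

At a crossing $k_0\in\{0,\pi\}$ we have $d_y=0$, $u=v=0$ and $U=(-1)^m$. Near it, $u^2+v^2=\alpha(k-k_0)^2+O(|k-k_0|^3)$, with

$$\alpha=(\partial_\eta v\;\partial_kd_y)^2+(\tau\,\partial_kd_x)^2 . \tag{10}$$

Here $\partial_kd_x=0$, and $\partial_\eta v\ne0$ by Eq. (9), so $\alpha>0$. By Eq. (2), the derivative of $U$ at $k_0$ has the distinct eigenvalues $\pm2i\sqrt\alpha$. Both bands are therefore analytic and cross the real axis. The crossing adds two to $N_F$, and Theorem 2 completes the proof. ∎

## V. Entanglement entropy and spectrum on a finite ring

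We now prove Theorem 1. The idea is to compare $X$ with a positive operator, and to show that the comparison shifts the entropy by a convergent amount.

It suffices to show that $S_A$ minus the logarithm converges along every sequence of $(L,N,\Phi)$ with $L,N-L\to\infty$. Interleaving two sequences then shows that all limits agree. Fix $p=3/4$, and let $\|M\|_p^p$ be the sum of the $p$th powers of the singular values of $M$. This quantity is subadditive [18].

### A. Stability of the entropy

**Lemma 1.** Let $X$ and $Y$ be sequences of operators with finite $\|\cdot\|_p$, and let $0\le Y\le\frac14$. Suppose that

1. $\|X-Y\|_p$ is bounded, and
2. $\mathrm{Tr}\,X^m-\mathrm{Tr}\,Y^m$ converges for every $m\ge1$.

Then $S[X]-S[Y]$ converges.

The proof combines Brown's logarithmic potential with the conformal-map treatment of perturbation determinants [19].

*Proof.* We have $\nabla^2h(\xi)=-2/[\bar\xi(1-\bar\xi)]$. For $x=\xi_0(1-\xi_0)$, the function $\ln|1-x/(\xi(1-\xi))|$ has Laplacian $2\pi(\delta_{\xi_0}+\delta_{1-\xi_0}-\delta_0-\delta_1)$. It is $O(|\xi|^{-2})$ at infinity, while $h=O(\ln|\xi|)$, so Green's formula has no boundary term. Substituting $\xi(1-\xi)=w=(1+\zeta)^2/(16\zeta)$ gives

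$$g(x)=-\frac1{4\pi}\int_{|\zeta|<1}\frac w{|w|}\,\ln\Big|1-\frac xw\Big|\,\frac{d^2\zeta}{|\zeta|^2}. \tag{11}$$

For bounded $x$, the integral of the absolute value is $O(|x|^p)$, so we may sum over eigenvalues. Thus $S[X]-S[Y]$ is the integral (11) with the logarithm replaced by $\ln|D(\zeta)|$, where

$$D=\frac{\det(1-X/w)}{\det(1-Y/w)}=\det[1-(X-Y)(w-Y)^{-1}].$$

The function $D$ is holomorphic in the unit disk, and $D(0)=1$. For $\zeta=re^{i\varphi}$, the identity

$$w-\tfrac18(1+\cos\vartheta)=(\zeta-e^{i\vartheta})(\zeta-e^{-i\vartheta})/(16\zeta)$$

shows that $w$ lies at distance at least $(1-r)\max(1-r,|\sin\varphi|)/16$ from $[0,\frac14]$. Using $\ln(1+t)\le t^p/p$ and condition 1, we obtain

$$\ln|D|\le\mathrm{const}\cdot\big[(1-r)\max(1-r,|\sin\varphi|)\big]^{-p}. \tag{12}$$

The mean of $\ln|D|$ on each circle $|\zeta|=r$ is nonnegative by Jensen's formula. Since $p<1$, Eq. (12) then bounds the mean of its absolute value by $\mathrm{const}\cdot(1-r)^{-p}$. The annulus $r>r_0$ therefore contributes $O((1-r_0)^{1-p})$, uniformly along the sequence.

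The Taylor coefficients of $D$ converge by condition 2, and $D$ is locally bounded by Eq. (12). Hence $D$ converges locally uniformly, and so do its zeros. It follows that $\ln|D|$ converges in $L^1$ on $r\le r_0$, and that it is uniformly $O(|\zeta|)$ near the origin. The integral over $r\le r_0$ thus converges, and letting $r_0\to1$ proves the lemma. ∎

We write $X\approx Y$ if conditions 1 and 2 hold after adding zero blocks and conjugating by unitaries. This relation is transitive.

### B. Reduction to the jumps

Label $B$ as $\{1-M,\dots,0\}\cup\{L+1,\dots,N-M\}$, with $M=\lfloor(N-L)/2\rfloor$, and split $A$ at its middle. Index each of the four pieces by the distance from the adjacent cut. After extension by zero, all matrices act between fixed Hilbert spaces.

Call a sequence *regular* if it and its adjoint converge strongly. Call it *negligible* if it converges in trace norm and is bounded in $\|\cdot\|_p$. The product of a regular and a negligible sequence is negligible. We write $\equiv$ for equality up to a negligible sequence. For regular sequences, $X\equiv Y$ implies $X\approx Y$, by telescoping $X^m-Y^m$.

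Let $\rho$ be the distance on the ring between $x\in A$ and $y\in B$. Consider $A\times B$ matrices whose entries converge at fixed indices. We use two tests.

- Entries $O(1/\rho)$ give a regular sequence, by Hilbert's inequality and dominated convergence.
- Entries $O(1/\rho^2)$ give a negligible sequence. Indeed, the row at distance $t$ from $B$ converges and has norm $O(t^{-3/2})$, and $\sum_t t^{-3p/2}<\infty$.

Define $\chi(d)=[2N\sin(\pi d/N)]^{-1}$. For complex $d$ it obeys $|\chi(d)|\le1/[4\,\mathrm{dist}(d,N\mathbb Z)]$. Summation by parts gives

$$C(d)=i\chi(d)\sum_qe^{iqd}\,[P(q+\pi/N)-P(q-\pi/N)],$$

where $q$ runs over the midpoints between allowed momenta. The jump $\Delta_j$ occurs at a midpoint $q_j=k_j+O(1/N)$. The remaining increments have total variation $O(1/N)$. A second summation by parts bounds their contribution to $C(d)$ by $O(\rho^{-2})$. With $K_j(x,y)=e^{iq_j(x-y)}\chi(x-y)$, we therefore have

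$$C_{AB}\equiv i\sum_j\Delta_j\otimes K_j,\qquad C_{BA}\equiv-i\sum_j\Delta_j\otimes K_j^\dagger .$$

Let $V$ and $V_B$ be the truncated right shifts on $A$ and $B$. Neighboring values of $\chi$ differ by $O(\rho^{-2})$. Each boundary row or column has rank one and converges in norm. Hence

$$VK_j\equiv K_jV_B\equiv e^{-ik_j}K_j,\qquad V^\dagger K_j\equiv e^{ik_j}K_j . \tag{13}$$

The operators $1-V^\dagger V$ and $1-V_BV_B^\dagger$ select only boundary sites. It follows that

$$K_j^\dagger K_l\equiv(VK_j)^\dagger VK_l\equiv e^{i(k_j-k_l)}K_j^\dagger K_l ,$$

so $K_j^\dagger K_l\equiv0$ for $j\neq l$. Using $V_B$ gives $K_jK_l^\dagger\equiv0$ in the same way. Thus $X\equiv\sum_j\Delta_j^2\otimes K_jK_j^\dagger$.

We next diagonalize all the $\Delta_j^2$ at once. Choose $G_j$ of determinant one such that $\Sigma_j=G_j\Delta_j^2G_j^{-1}$ is diagonal. Write $G_j$ as a product of elementary matrices $1+tE_{ab}$ with $a\ne b$. Replace each $t$ by $t\,\ell_j(\zeta)$, where $\ell_j$ is a polynomial with $\ell_j(e^{-ik_l})=\delta_{jl}$, and multiply over $j$.

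The result is a matrix polynomial $G(\zeta)$ with polynomial inverse and $G(e^{-ik_j})=G_j$. By Eq. (13),

$$X'=G(V)XG(V)^{-1}\equiv ZZ^\dagger,\qquad Z=(\Sigma_1^{1/2}\otimes K_1,\dots,\Sigma_R^{1/2}\otimes K_R).$$

The operators $ZZ^\dagger$ and $Z^\dagger Z$ are unitarily equivalent up to zero blocks, and $Z^\dagger Z\equiv\bigoplus_j\Sigma_j\otimes K_j^\dagger K_j$. The phases in $K_j$ are removed by diagonal unitaries. Therefore

$$X'\approx\bigoplus_{j}\ \bigoplus_{s\in\mathrm{spec}\,\Delta_j^2}s\,KK^\dagger,\qquad K(x,y)=\chi(x-y). \tag{14}$$

### C. The chord length

Identify the site $x$ with the indicator function of $(x-1,x)$. Let $\hat K$ be the integral operator with kernel $\chi(x-y)$, where $x\in(1,L-1)$ and $y$ runs over the cells of $B$.

Expand this kernel in $x$ about the center of each cell. By Cauchy's estimate, the term of order $m\ge1$ is $O(2^{-m}\rho^{-2})$. The term of order zero differs from $K$ by $O(\rho^{-2})$. For a given cell each term has rank one, and the two end cells are single rows. The summation used in the second test then gives $\hat K\equiv K$.

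Moving $B$ to $(L,N)$ only changes signs. We now use the conformal coordinates familiar from the continuum theory [20],

$$\mathsf u=\ln\frac{\sin(\pi x/N)}{\sin(\pi(L-x)/N)},\qquad \mathsf v=\ln\frac{\sin(\pi y/N)}{\sin(\pi(y-L)/N)} .$$

The identity $\sin x\sin(y-L)+\sin y\sin(L-x)=\sin L\sin(y-x)$, with all arguments scaled by $\pi/N$, gives

$$|\chi(x-y)|=\frac{\sqrt{|\mathsf u'(x)\,\mathsf v'(y)|}}{4\pi\cosh\frac{\mathsf u-\mathsf v}2}.$$

Here $\mathsf v$ covers the real line. Let $W$ be the Fourier multiplier with symbol $1/(4\cosh^2\pi\nu)$, so that $0\le W\le\frac14$. Then $\hat K\hat K^\dagger$ is unitarily equivalent to the restriction $W_\Lambda$ of $W$ to an interval of length

$$\Lambda=2\ln\frac{\sin(\pi(L-1)/N)}{\sin(\pi/N)}=2\ln\Big[\frac N\pi\sin\frac{\pi L}N\Big]+o(1). \tag{15}$$

By Eq. (14) and Lemma 1, the difference $S_A-\sum_{j,s}S[sW_\Lambda]$ converges.

### D. The slope and the constant

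It remains to expand $\mathcal S(\Lambda)=S[sW_\Lambda]$. Expansions of this kind are known [3], and Lemma 1 gives a short derivation.

The kernel of $W$ is $\mathsf u/[8\pi^2\sinh(\mathsf u/2)]$. It is analytic and decays exponentially in the strip $|\mathrm{Im}\,\mathsf u|\le\pi$. Taylor expansion as above shows that the block of $W$ between two unit intervals at distance $t$ has $\|\cdot\|_p^p=O(e^{-t/4})$. Hence $\mathrm{Tr}\,W_\Lambda^p=O(\Lambda)$, and the block between two half lines has finite $\|\cdot\|_p$.

Szegő's first limit theorem [21] states that

$$\Lambda^{-1}\mathrm{Tr}\,Q(W_\Lambda)\to\frac1{2\pi}\int Q\Big(\frac1{4\cosh^2\pi\nu}\Big)d\nu$$

for polynomials with $Q(0)=0$. For any $\epsilon>0$, one can choose such a $Q$ with $|g(sx)-Q(x)|\le\epsilon x^p$ on $[0,\frac14]$. Therefore $\mathcal S(\Lambda)/\Lambda\to\bar c(s)/6$.

Cutting an interval $(-\Lambda,\Lambda')$ at zero changes the restriction of $W$ by a negligible sequence. By Lemma 1, $\mathcal S(\Lambda+\Lambda')-\mathcal S(\Lambda)-\mathcal S(\Lambda')$ tends to a limit $-b$ as $\Lambda,\Lambda'\to\infty$. For large $\Lambda$ and every integer $n\ge1$, iteration gives

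$$\big|\mathcal S(n\Lambda)-b-n[\mathcal S(\Lambda)-b]\big|\le n\epsilon .$$

Dividing by $n$ and letting $n\to\infty$ yields $\mathcal S(\Lambda)=\bar c(s)\Lambda/6+b+o(1)$. Together with Eq. (15), this proves Theorem 1. ∎

The proof also constrains the entanglement spectrum. The operator $X'$ lies within bounded trace norm of an operator between $0$ and $\frac14$. Taking diagonal elements in a Schur basis of $X'$, as in Ref. [22], shows that $\sum_l\mathrm{dist}(\xi_l(1-\xi_l),[0,\frac14])$ stays bounded. Only boundedly many levels can therefore lie outside a given neighborhood of $[0,1]$.

## VI. Entanglement entropy in non-Hermitian system

We return to the model (1) with $\gamma>0$. The following criterion reduces the search for crossings to the Hermitian estimates of Sec. IV.

**Lemma 2.** Let $d_x=\mu+i\mu'$, $d_y=\eta+i\eta'$ and $\beta=\tau\sqrt{\mu'^2+\eta'^2}$. If $u^2+v^2\le0$ at this point, then at the real point $(\mu,\eta)$

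$$\sqrt{u^2+v^2}\le e^\beta-1 .$$

If $\mu'=0$, then also $|v|\le\Upsilon(e^\beta-1)$ at the real point.

*Proof.* The hypothesis says that the vector $\mathrm{Re}(u,v)$ is orthogonal to $\mathrm{Im}(u,v)$ and is not longer. In particular, $|\mathrm{Re}\,v|\le|\mathrm{Im}\,u|$.

Expand $(u,v)$ about $(\mu,\eta)$. By the Dyson series, the term of order $n$ is $i^n$ times a real vector of length at most $\beta^n/n!$. The real part thus moves by at most $\cosh\beta-1$, and the imaginary part is at most $\sinh\beta$. This gives the first bound.

For $\mu'=0$, the terms of $\mathrm{Re}\,v$ and $\mathrm{Im}\,u$ are odd in $\eta$. Bounding one more derivative gives each of them an extra factor $\Upsilon$. ∎

**Theorem 4.** Let $\gamma>0$ in the range (3). Exclude the finitely many values of $t_1$ at which $|\mathrm{Tr}\,U|=2$ for $k=0$ or $k=\pi$. Then $c$ is the number of these two momenta at which $|\mathrm{Tr}\,U|>2$. With $\mu=t_1\pm(t_2+t_3)$, the corresponding momentum

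- contributes one if $|\mu|\le0.8\gamma$ or $\big||\mu|-\omega/2\big|\le\lambda\gamma/(2\omega)$;
- contributes zero if $\mu$ is farther than $\gamma$ from every multiple of $\omega/2$.

*Proof.* Here $\mu'=0$ and $\beta=\tau\gamma\le\pi z/16$, so $e^\beta-1\le0.21z\le0.105$. Lemma 2 and Eq. (9) exclude all crossings with $k\ne0,\pi$.

For $k_0\in\{0,\pi\}$, the trace satisfies $\mathrm{Tr}\,U(2k_0-k)=\overline{\mathrm{Tr}\,U(k)}$. It is thus real at $k_0$, and there is no crossing if its modulus is below 2. If its modulus exceeds 2, the two eigenvalues are real and distinct, so both bands are analytic near $k_0$. Each eigenvalue is nonreal for $k\neq k_0$ and is conjugated by $k\to2k_0-k$. Both bands therefore change occupation, which adds one to $c$.

At $k_0$ we have $d_y=i\gamma$, so $u$ is real and $v$ is imaginary. The condition $|\mathrm{Tr}\,U|>2$ becomes $|u|<|v|$ for one of the pairs. Let $\delta$ be the distance from $\mu$ to the relevant multiple of $\omega/2$. The expansion in Lemma 2 gives

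$$|u|\le\tau\delta+\cosh\beta-1,\qquad|v|\ge\gamma|\partial_\eta v|-(\sinh\beta-\beta).$$

Near $\mu=0$ with $\delta\le0.8\gamma$, Eq. (7) gives $|u|\le0.85\beta<0.88\beta\le|v|$. Near $\mu=\pm\omega/2$ with $\delta\le z\gamma/4$, Eq. (8) gives $|u|\le0.349z\beta<0.36z\beta\le|v|$.

Finally, consider $-i\partial_t+H(k_0,t)$ on periodic functions. It is a self-adjoint operator with spectrum $\pm\mu+\omega\mathbb Z$, plus a perturbation of norm $\gamma$. This proves the last statement. ∎

For small $\gamma$, the same expansion gives the half-widths of the windows. At $\mu=0$ one has $\partial_\eta f_2=\tau J_0(z)$, and at $\mu=\omega/2$ one has $\partial_\eta f_3=-\tau J_1(z)$. Up to $O(\gamma^2)$, the zero-mode window has half-width $\gamma J_0(2\lambda/\omega)$, and the $\pi$-mode window has half-width $\gamma J_1(2\lambda/\omega)$.

For the parameters of Ref. [11] with $\gamma=0.1$ and $t_3=0$, Theorem 4 gives $c=1$ on all of $0.5875\le t_1\le0.6125$ and $0.92\le t_1\le1.08$. These intervals contain the reported transition points $0.608$ and $1.005$. The fitted central charge is thus exact, but it does not distinguish those points from their neighbors.

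To single out a transition, we thread the ring with an imaginary flux, $k\to k-i\kappa$. In an open chain this flux is only a similarity transformation, which is the starting point of non-Bloch band theory [23]. Define $\kappa_*$ by $\sinh\kappa_*=\gamma/(t_2-t_3)$. Let $k_0=0$ for $\sigma=+1$ and $k_0=\pi$ for $\sigma=-1$. At $k=k_0$ and $\kappa=\sigma\kappa_*$, the coefficient $d_y$ vanishes, and $U=e^{-id_xT\sigma_x}$ again. For every $\lambda$, the gap then closes at

$$t_1=t_{m,\sigma}=\frac{m\omega}2-\sigma(t_2+t_3)\sqrt{1+\frac{\gamma^2}{(t_2-t_3)^2}} . \tag{16}$$

**Theorem 5.** Fix a Hermitian transition $t_c=m\omega/2-\sigma(t_2+t_3)$ with $c=1$, at which the last two upper bounds in (3) are strict. For sufficiently small $\gamma$, $|\kappa|$ and $|t_1-t_c|$:

1. At $\kappa=\sigma\kappa_*$, one has $c=1$ if $t_1=t_{m,\sigma}$, and $c=0$ otherwise.
2. At $t_1=t_{m,\sigma}$, one has $c=1$ for every such $\kappa$.

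*Proof.* Now $\eta=(t_2-t_3)\cosh\kappa\sin k$, $\mu'=O(\kappa)\eta$ and $\eta'=O(\gamma+|\kappa|)$. Dropping $\mu'$ changes each $f_j$ by $O(\kappa)\Upsilon$. Both bounds of Lemma 2 therefore hold with $e^\beta-1$ replaced by $O(\gamma+|\kappa|)$. Equation (9) excludes crossings at $k\ne0,\pi$, and the momentum $k_0+\pi$ stays gapped by continuity.

At $\kappa=\sigma\kappa_*$, the momentum $k_0$ is a crossing only for $t_1=t_{m,\sigma}$. There $\partial_kd_x=O(\kappa)$, so $\alpha>0$ in Eq. (10). The argument of Theorem 3 then gives $c=1$.

Now let $t_1=t_{m,\sigma}$ and $\kappa\neq\sigma\kappa_*$. At $k_0$ we have $d_y=i\eta'$ with $\eta'\ne0$, and

$$|d_x-m\omega/2|=\frac{t_2+t_3}{t_2-t_3}\,\Big|\eta'\tanh\frac{\kappa_*+\sigma\kappa}2\Big| .$$

Thus $|u|$ is much smaller than $|\eta'|$, while $|v|$ is of order $|\eta'|$. The argument of Theorem 4 gives $c=1$. ∎

Equation (16) includes $t_3$, for which Ref. [11] gave no formula. For $t_3=0$, it agrees with the zero-mode boundary $\sqrt{t_2^2+\gamma^2}$ of that work. For the $\pi$ mode it gives $\omega/2-\sqrt{t_2^2+\gamma^2}$, instead of $\sqrt{(\omega/2-t_2)^2+\gamma^2}$. The latter value marks where the band edge of the *undriven* open chain reaches $\omega/2$. The two expressions shift in opposite directions with $\gamma$.

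The difference persists at the parameters of Ref. [11]. Take $t_2=1$, $t_3=0$, $\lambda=0.8$, $\omega=3.2$, $\gamma=0.1$, $\kappa=\kappa_*$ and $0.58\le t_1\le0.62$. Then $\beta=0.2\tau|\sin(k/2)|$, so $e^\beta-1<0.22$. Also $\Upsilon\le1$ and $0.377\le E\tau\le1.6$. Lemma 2 excludes every crossing with $k\ne0$, as follows.

- For all $k$, Eq. (7) gives $\sqrt{f_1^2+f_2^2}>0.25$.
- For $|k|\ge\pi/2$, we have $E\tau\le1.16$, so $f_0>0.28$.
- For $0<|k|\le\pi/2$, we have $\beta\le0.141\Upsilon$, so $e^\beta-1\le0.152\Upsilon$. Equation (8) gives $|f_3|\ge0.18\Upsilon$.

The momentum $k=0$ is a crossing only for $t_1=1.6-\sqrt{1.01}\approx0.595$. There Eq. (10) gives $\alpha\ge\tau^2(0.18^2-0.1^2)>0$. With this flux, the entropy therefore has $c=1$ at this point and obeys an area law at $t_1=0.608$.

## VII. Summary and discussion

We have proved the conformal scaling law (4) for the biorthogonal entropy of non-Hermitian Floquet chains with any number of bands. The central charge is half the number of Fermi points, and the constant term converges for every ratio $L/N$. For the driven SSH model, $c=1$ holds on lines when $\gamma=0$ and on windows when $\gamma>0$. An imaginary flux reduces each window to the point (16).

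Several questions remain. Theorem 1 excludes exceptional points, such as the window edges, where $P$ is unbounded and the entropy can be negative [14]. We have shown that $a$ exists but have not evaluated it in closed form. Apart from the explicit $\pi$-mode example, Theorem 5 is proved only for sufficiently small $\gamma$. Finally, all our results concern rings. The entropy of an open chain with the skin effect requires a separate analysis.
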